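\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.1cm]{geometry}
\usepackage{mathptmx}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\U}[1]{\|#1\|_{U^3}}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Covering Radius of Reed--Muller Codes of Small Order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the covering radius of the binary Reed--Muller code $\RM(r,m)$ is at most
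$2^{m-1}-(cm/r)^{(r-1)/2}\,2^{m/2-1}$, where $c>0$ is an absolute constant.
For fixed $r\ge 2$, the earlier bounds known to us have a constant in place of $m^{(r-1)/2}$.
In particular, bent functions have no analogue for higher orders, even up to a constant factor.
For fixed $r$ the second term of our bound is within a factor $O(\sqrt m)$ of the truth.
The proof is a dual distance argument for the translates of the code, carried out on an auxiliary matrix code.
\end{abstract}

\section*{Introduction}

The Reed--Muller code $\RM(r,m)$ consists of the polynomial functions of degree at most $r$ on $\F^m$.
Finding its covering radius $\rho(r,m)$ is one of the classical problems on covering codes \cite[Chapter 9]{CHLL}.
In cryptography the same number is known as the maximum {\em $r$-th order nonlinearity} of a Boolean function \cite{Carlet}.
It is convenient to write
$$\rho(r,m)=2^{m-1}-\gamma(r,m)\,2^{m/2-1}.$$
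For $r=1$ the asymptotic behaviour is understood. The {\em bent functions} of Rothaus \cite{Rothaus} give $\gamma(1,m)=1$ for even $m$, and Schmidt \cite{Schmidt} proved that $\gamma(1,m)\to1$.

Much less is known for fixed $r\ge2$. The sphere-covering argument gives $\gamma(r,m)=O(m^{r/2})$.
In the other direction, Cohen and Litsyn \cite{CL} obtained the asymptotic lower bound $(1+\sqrt2)^{r-1}$. Carlet and Mesnager \cite{CM} improved this to
\begin{equation}\label{old}
\gamma(r,m)\ \ge\ \sqrt{15}\,(1+\sqrt2)^{r-2}-o(1),
\end{equation}
using the words of weight at most $14$ in the dual of $\RM(2,m)$. The words of weights $16$ and $18$ were classified in \cite{MO} with a view to raising the constant.
We know of no lower bound that grows with $m$. To our knowledge it was thus open whether, for some $r\ge2$, there are functions whose correlation with every polynomial of degree $r$ is $O(2^{-m/2})$, as is the case for bent functions and $r=1$.

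In this paper we prove that there are no such functions. More precisely, there is an absolute constant $c>0$ such that
\begin{equation}\label{new}
\gamma(r,m)\ \ge\ (cm/r)^{(r-1)/2}\qquad\text{for all }1\le r\le m.
\end{equation}
For fixed $r$ this determines $\gamma(r,m)$ up to a factor $O(\sqrt m)$; we do not remove that factor.
When $r\to\infty$ and $r=o(m)$ it determines $\log\gamma(r,m)$ asymptotically.

Our dual distance argument has an analogue in the treatment of the covering radius of matrix codes by Byrne and Ravagnani \cite{BR}, which builds on work of Delsarte \cite{D73}.
There, small projections of a code are shown to be uniform by means of shortening and duality. This imposes linear relations on the weight distribution of every translate, and the relations force a word of low weight.
In the Hamming metric the quantitative form of this principle is due to Tiet\"av\"ainen \cite{Tiet}, and it gives $\gamma=\Omega(\sqrt{d^\perp})$ for dual distance $d^\perp$. Since $\RM(r,m)$ has $d^\perp=2^{r+1}$, a direct application yields only a constant.
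We pass instead to a matrix code, and show that against a given translate it behaves as if its dual distance were of order $m^{r-1}$. No classification of dual codewords is needed.

Several tools are borrowed. The use of the Cauchy--Schwarz inequality in Theorem \ref{short} follows the generalized von Neumann inequalities of \cite{Gowers,GT}.
The sampling argument in Lemma \ref{variance} is in the spirit of \cite{BHL}. The estimate (\ref{cauchy}) is of the kind proved in \cite{GY}.
For $r=2$ we need the polynomial inverse theorem of \cite{GGMT}. That case is also close to work on the Clifford group, where moments of quadratic phase sums are described by self-orthogonal codes \cite{GNW} and are controlled by a quantity akin to the $U^3$ norm \cite{BL}.

In Section \ref{sec1} we fix notation and quote the two results that we need.
In Section \ref{sec2} we split the variables, and turn a translate of $\RM(r,m)$ into a family of bounded pseudorandom functions.
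In Section \ref{sec3} we introduce the matrix code and estimate the correlation of these functions on a set of its rows.
In Section \ref{sec4} we sum the estimates over all small sets of rows.
In Section \ref{sec5} we deduce (\ref{new}), and in Section \ref{sec6} we apply it to fixed and to growing orders.

\section{Preliminaries}\label{sec1}

We write $\binom{t}{\le a}:=\sum_{i=0}^a\binom ti$. The symbol $\E$ denotes an average with respect to the uniform distribution. Binary words of length $2^m$ are represented by functions $f:\F^m\to\{\pm1\}$.

\begin{definition}
The \textbf{normalized correlation} of order $r$ of $f:\F^m\to\{\pm1\}$ is
$$\gamma_r(f):=2^{-m/2}\max_{p\in\RM(r,m)}\Big|\sum_{x\in\F^m}f(x)(-1)^{p(x)}\Big|.$$
\end{definition}

The code $\RM(r,m)$ contains the all-one word. So the translate defined by $f$ has minimum weight $2^{m-1}-\gamma_r(f)2^{m/2-1}$, and $\gamma(r,m)=\min_f\gamma_r(f)$. The following bounds are standard.

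\begin{lemma}\label{easy}
For $1\le r\le m$ we have $1\le\gamma(r,m)\le\big(2\ln2\cdot\binom{m}{\le r}\big)^{1/2}\le 2\,(em/r)^{r/2}$.
\end{lemma}

\begin{proof}
The lower bound is Parseval's identity. For random $f$ and fixed $p$, Hoeffding's inequality shows that $\sum_xf(x)(-1)^{p(x)}\ge u2^{m/2}$ has probability at most $e^{-u^2/2}$. Take a union bound over all codewords $p$.
\end{proof}

\begin{definition}
The \textbf{$U^3$ norm} and the \textbf{Fourier transform} of $\varphi:\F^n\to\R$ are given by
$$\U{\varphi}^8:=\E_{h_1,h_2}\big(\E_z\,\varphi(z)\varphi(z+h_1)\varphi(z+h_2)\varphi(z+h_1+h_2)\big)^2,\qquad
\widehat\varphi(\xi):=2^{-n/2}\sum_z\varphi(z)(-1)^{z\cdot\xi}.$$
\end{definition}

\begin{lemma}\label{u3}
The following hold.
\begin{enumerate}
\item $\U{\cdot}$ is a norm, and $\U{\varphi\otimes\psi}=\U\varphi\U\psi$.
\item $\U{(-1)^p\varphi}=\U\varphi$ whenever $\deg p\le2$.
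\item $\U{\widehat\varphi}=\U\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle inequality is proved in \cite{Gowers}. The rest of the first two properties follows from the definition. The third one is observed in \cite{ET}. To check it, put $c_\varphi(h,\eta):=\E_z\varphi(z)\varphi(z+h)(-1)^{z\cdot\eta}$. Then $\U\varphi^8=2^{-n}\sum_{h,\eta}c_\varphi(h,\eta)^4$, and expanding $\widehat\varphi$ gives $c_{\widehat\varphi}(h,\eta)=c_\varphi(\eta,h)$.
\end{proof}

We will use two published results.

\begin{theorem}[see \cite{GGMT}]\label{inverse}
There is a constant $C_0\ge4$ with the following property. If $f:\F^m\to\{\pm1\}$ satisfies $\U f\ge\eta$, where $0<\eta<1/2$, then $|\E_xf(x)(-1)^{p(x)}|\ge\eta^{C_0}$ for some $p\in\RM(2,m)$.
\end{theorem}

\begin{theorem}[see \cite{KS,BHL}]\label{ks}
Let $a,t\ge0$ be integers, and let $Y\subseteq\F^k$ have at least $2^t$ points. The restrictions to $Y$ of the polynomials of degree at most $a$ form a space of dimension at least $\binom t{\le a}$.
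\end{theorem}

\section{Splitting a translate}\label{sec2}

The aim of this section is to replace a function on $\F^m$ by its partial Fourier transform, after a suitable quadratic twist. The following parameters stay fixed until Theorem \ref{main}.

\begin{notation}\label{par}
We put
$$t:=\lfloor m/(800C_0)\rfloor,\qquad k:=100t,\qquad n:=m-k,\qquad M:=2^k.$$
We assume $m\ge m_0$, where the absolute constant $m_0$ is chosen so that $t\ge\max\{2401,\ 2\sqrt m+2\}$ for all $m\ge m_0$. We also assume $2\le r\le t/2$, and set
$$a:=r-1,\qquad K:=\binom ta-1.$$
Thus $2400\le K<2^t$. Points of $\F^m$ are written as $(y,z)$ with $y\in\F^k$ and $z\in\F^n$.
\end{notation}

\begin{definition}
A family of functions $\varphi_y:\F^n\to\R$, indexed by $y\in\F^k$, is \textbf{regular} if $\E_{y,\xi}\,\varphi_y(\xi)^4\le9$ and, for every $y$,
$$\E_\xi\,\varphi_y(\xi)^2=1,\qquad \max_\xi|\varphi_y(\xi)|\le2^t,\qquad \U{\varphi_y}\le1/M.$$
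\end{definition}

\begin{proposition}\label{split}
Let $f:\F^m\to\{\pm1\}$ satisfy $\gamma_r(f)<\sqrt K$. There is a regular family $(\varphi_y)$ such that
\begin{equation}\label{small}
\Big|\sum_{y\in\F^k}\varphi_y(P(y))\Big|\le\gamma_r(f)\sqrt M
\end{equation}
for every map $P:\F^k\to\F^n$ whose components have degree at most $a$.
\end{proposition}

\begin{proof}
If $\U f\ge2^{-2k}$, then Theorem \ref{inverse} gives $\gamma_r(f)\ge2^{m/2-2C_0k}\ge2^{m/4}\ge\sqrt K$. Hence $\U f<2^{-2k}$.

Put $f_y(z):=f(y,z)$, and let $1_y$ be the indicator of $\{y\}\times\F^n$. This indicator is an average of functions $(-1)^p$ with $\deg p\le1$. Lemma \ref{u3} therefore gives $\U{f1_y}\le\U f$. Since $\U{f1_y}^8=2^{-4k}\U{f_y}^8$, we obtain $\U{f_y}\le2^{k/2}\U f\le1/M$.

For $Q\in\RM(2,n)$ let $\varphi_y$ be the Fourier transform of $(-1)^Qf_y$. Then $\E_\xi\varphi_y(\xi)^2=1$ by Parseval's identity, and $\U{\varphi_y}\le1/M$ by Lemma \ref{u3}. Moreover,
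$$\sum_y\varphi_y(P(y))=2^{-n/2}\sum_{y,z}f(y,z)(-1)^{Q(z)+z\cdot P(y)}.$$
The exponent has degree at most $r$, so (\ref{small}) holds.

It remains to choose $Q$. Take it uniformly at random. Expanding the power shows that $\E_Q\,\varphi_y(\xi)^{2j}\le2^{-jn}n_j$, where $n_j$ is the number of tuples $(z_1,\dots,z_{2j})$ with $\sum_ip(z_i)=0$ for all $p\in\RM(2,n)$.
For such a tuple, the columns of the $2j\times n$ matrix with rows $z_i$ span a self-orthogonal subspace of $\F^{2j}$. This subspace has dimension at most $j$, and there are at most $2^{2j^2}$ such subspaces. So $n_j\le2^{2j^2}2^{jn}$.
For $j=2$ the four points must be equal in pairs, as the dual distance of $\RM(2,n)$ is $8$. So $n_2\le3\cdot2^{2n}$.

Let $j:=\lceil\sqrt m\,\rceil$. By Markov's inequality some $Q$ satisfies both
$$\E_{y,\xi}\,\varphi_y(\xi)^4\le9\qquad\text{and}\qquad\sum_{y,\xi}\varphi_y(\xi)^{2j}\le3\cdot2^{m+2j^2}.$$
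The second inequality implies $|\varphi_y(\xi)|\le2^{(m+2)/(2j)+j}\le2^{2\sqrt m+2}\le2^t$.
\end{proof}

\section{Shortening a matrix code}\label{sec3}

The maps $P$ of Proposition \ref{split} form a linear code of $M\times n$ matrices, the row indexed by $y$ being $P(y)$. In this section we study the projection of this code onto a set of rows. A regular family $(\varphi_y)$ is fixed from now on.

\begin{notation}
For $y\in\F^k$ let $v(y)$ be the vector of the values at $y$ of all square-free monomials of degree at most $a$, and let $V$ be the ambient space of these vectors. The vectors $v(y)$ are non-zero and distinct. Linear functionals on $V$ are the same thing as polynomial functions of degree at most $a$.

We identify $y$ with $v(y)$, so that spans $\sn{\cdot}$, independence and congruences of points always refer to $V$. A uniformly random codeword is $P(y)=Lv(y)$, where $L:V\to\F^n$ is a uniformly random linear map. For $S\subseteq\F^k$ we put
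$$F_S(L):=\prod_{y\in S}\varphi_y(Lv(y)),\qquad \mu(S):=\E_L\,F_S(L).$$
\end{notation}

If $S$ is independent, then the rows indexed by $S$ are independent and uniform. The next lemma describes a general set $S$ in two ways. The first will bound $\mu(S)$, and the second will bound the number of sets $S$.

\begin{lemma}\label{dec}
Let $S\subseteq\F^k$ be non-empty. There exist a partition $S=I\cup S_1\cup S_2\cup S_3$, with possibly empty parts, and an integer $u\ge0$ as follows. Put
$$d:=|I|,\qquad w:=d+u,\qquad W:=\sn{I\cup S_3},\qquad b:=\dim W.$$
\begin{enumerate}
\item \label{d1} $S_1$ and $S_2$ are independent, $|S_3|\le w$, and $I$ is independent modulo $\sn{S_i}$ for each $i\in\{1,2,3\}$.
\item \label{d2} $S$ is the disjoint union of a basis $B$ of $W$, of some pairs of distinct points congruent modulo $W$, and of $\ell$ further points. The latter lie in the span of $B$ and the pairs.
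\item \label{d3} $1\le b\le2w$, $\ \ell\le2w$, and $b-\ell\le d-u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\subseteq S$ be a basis of $\sn S$, and let $R\subseteq S\setminus G$ be a basis of $\sn{S\setminus G}$. Put $U:=S\setminus(G\cup R)$ and $u:=|U|$.
Call a pair $(I,A)$ {\em admissible} if $I\subseteq G$, $A\subseteq R$, $|A|\le|I|$, and $I$ is independent both modulo $\sn{R\setminus A}$ and modulo $\sn{A\cup U}$. The pair $(\emptyset,\emptyset)$ is admissible. Choose an admissible pair with $|I|$ maximum, and set
$$S_1:=G\setminus I,\qquad S_2:=R\setminus A,\qquad S_3:=A\cup U.$$
Property \ref{d1} is then clear.

We claim that every $x\in G\setminus W$ is congruent modulo $W$ to some $x^*\in R$.
If $x\notin\sn{I\cup S_2}$, then $(I\cup\{x\},A)$ is admissible, which is impossible. So $x$ is a sum of elements of the independent set $I\cup S_2$. As $x\notin W$, one of the summands is a point $x^*\in S_2\setminus W$.
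Exchanging $x^*$ for $x$ shows that $I\cup\{x\}$ is independent modulo $\sn{S_2\setminus\{x^*\}}$.
If $x\notin W+\sn{x^*}$, then $I\cup\{x^*,x\}$ is independent modulo $\sn{S_3}$. In that case $(I\cup\{x\},A\cup\{x^*\})$ is admissible, which is again impossible.
Hence $x\in W+\sn{x^*}$ and $x\notin W$, and the claim follows.

Choose a basis $B\subseteq I\cup S_3$ of $W$, and a basis $G'\subseteq G$ of $\sn S$ modulo $W$. The points $x^*$ with $x\in G'$ are distinct, since $G'$ is independent modulo $W$. They lie neither in $G$ nor in $W$. So $B$ and the pairs $\{x,x^*\}$, $x\in G'$, are disjoint, and they span $\sn S$. This proves Property \ref{d2}, with
$$\ell=|S|-b-2(|G|-b)=b+u+|R|-|G|.$$
We have $|R|\le|G|$. Moreover $G\subseteq W+\sn R=\sn{I\cup R}$ by the claim, so $|G|\le d+|R|$. Thus $b+u-d\le\ell\le b+u$. Together with $b\le2d+u$, this gives the upper bounds in Property \ref{d3}.
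Finally, if $b=0$, then the claim gives $v(x)=v(x^*)$ for some $x\in G$ and $x^*\in R$. This is absurd.
\end{proof}

\begin{theorem}[shortening bound]\label{short}
In the notation of Lemma \ref{dec}, we have $|\mu(S)|\le2^{5tw}M^{-d}$.
\end{theorem}

\begin{proof}
By Property \ref{d1}, the subcode that vanishes on the rows in $S_i$ takes arbitrary values on the rows in $I$. So for $i\in\{1,2,3\}$ there is a linear map $h\mapsto D_ih$, from $(\F^n)^I$ to the space of linear maps $V\to\F^n$, with
$$(D_ih)v(y)=h(y)\ \text{ for }y\in I,\qquad (D_ih)v(y)=0\ \text{ for }y\in S_i.$$
Put $H:=F_IF_{S_3}$. Replacing $L$ by $L+D_1h_1+D_2h_2$ and averaging, we get
$$\mu(S)=\E_L\,\E_{h_1,h_2}\,H(L+D_1h_1+D_2h_2)\,F_{S_1}(L+D_2h_2)\,F_{S_2}(L+D_1h_1).$$
For fixed $L$, apply the Cauchy--Schwarz inequality in $h_2$ and then in $h_1$. This bounds the absolute value of the inner average by $\kappa(L)N_1(L)N_2(L)$, where $\kappa,N_1,N_2\ge0$ are given by
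$$\kappa(L)^4:=\E_{h_1^0,h_1^1,h_2^0,h_2^1}\prod_{i,j\in\{0,1\}}H(L+D_1h_1^i+D_2h_2^j),$$
$$N_1(L)^2:=\E_hF_{S_1}(L+D_2h)^2,\qquad N_2(L)^2:=\E_hF_{S_2}(L+D_1h)^2.$$

The number $\kappa(L)$ depends only on the restriction $L|_W$. Condition on this restriction. Since $S_1$ is independent, all but at most $b$ of its points form a set that is independent modulo $W$. For fixed $h$, the values of $L+D_2h$ at those points are still independent and uniform. Each of them contributes a factor $\E\varphi_y^2=1$ to the mean of $F_{S_1}(L+D_2h)^2$, and each remaining point contributes at most $2^{2t}$.
So the conditional mean of $N_1^2$ is at most $2^{2tb}$. The same holds for $N_2^2$, hence for $N_1N_2$. Therefore
\begin{equation}\label{kap}
|\mu(S)|\le2^{2tb}\,\E_L\kappa(L)\le2^{2tb}\big(\E_L\kappa(L)^4\big)^{1/4}.
\end{equation}

A change of variables gives
$$\E_L\kappa(L)^4=\E_{L,h_1,h_2}\prod_{i,j\in\{0,1\}}H(L+iD_1h_1+jD_2h_2).$$
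Now replace $L$ by $L+D_3h_3$ and average over $h_3$. The four factors $F_{S_3}$ do not depend on $h_3$, and their product has absolute value at most $2^{4t|S_3|}$. Let $\Phi:=\bigotimes_{y\in I}\varphi_y$. The average over $h_3$ of the product of the four factors $F_I$ is
$$\Delta(h_1,h_2):=\E_x\,\Phi(x)\Phi(x+h_1)\Phi(x+h_2)\Phi(x+h_1+h_2).$$
By Lemma \ref{u3} we have $\E|\Delta|\le(\E\Delta^2)^{1/2}=\U\Phi^4\le M^{-4d}$. Thus $\E_L\kappa(L)^4\le2^{4t|S_3|}M^{-4d}$. The result follows from (\ref{kap}), since $2b+|S_3|\le5w$.
\end{proof}

\section{Approximate dual distance}\label{sec4}

We now count the sets $S$ of size at most $K$ according to Lemma \ref{dec}. Two preliminary results are needed. The first one controls the $\ell$ further points.

\begin{lemma}\label{few}
A subspace of $V$ of dimension at most $K+1$ contains fewer than $2^t$ points $v(y)$.
\end{lemma}

\begin{proof}
By Theorem \ref{ks}, any $2^t$ points span a space of dimension at least $\binom t{\le a}>K+1$.
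\end{proof}

The second one controls the pairs. In the rest of the paper we put $\lambda:=\frac1{10}\sqrt{K/M}$.

\begin{lemma}\label{pairs}
Let $W\subseteq V$ be a subspace of dimension $b$, with $1\le b\le K$. Let $N$ be the number of ordered pairs of distinct points of $\F^k$ that are congruent modulo $W$. Then
$$\sum_{\nu=0}^K\frac{(\lambda^2N)^\nu}{\nu!}\le2^{20tb}.$$
\end{lemma}

\begin{proof}
Put $\beta:=\binom t{\le a-1}$, and note that $K\le t\beta$. Congruence modulo $W$ partitions $\F^k$ into classes. We first prove the following claim.
\begin{center}
If $s\ge1$ is an integer and at least $2^{t+2}$ classes have size at least $2^s$, then $b\ge s\beta/5$.
\end{center}
Call those classes {\em large}.

Assume $s\le5$. A random affine function on $\F^k$ is non-constant on a given large class with probability at least $1/2$. So there is an affine function $\pi$ such that at least $2^t$ classes contain points $y,y'$ with $\pi(y)=1$ and $\pi(y')=0$.
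If $\deg p\le a-1$, then the functional $\pi p$ takes the value $p(y)$ on the vector $v(y)+v(y')\in W$. The points $y$ from different classes are distinct. By Theorem \ref{ks}, these functionals restrict on $W$ to a space of dimension at least $\beta$. Hence $b\ge\beta\ge s\beta/5$.

Assume $s\ge6$. Let $\pi=(\pi_1,\dots,\pi_{s-2}):\F^k\to\F^{s-2}$ be a random affine map, and let $\varepsilon_1,\dots,\varepsilon_{s-2}$ be the unit vectors. The values of $\pi$ are uniform and pairwise independent. So the number of points of a large class with a prescribed image has mean at least $4$, and variance at most its mean. By Chebyshev's inequality it is zero with probability at most $1/4$.
Say that a large class is {\em good for $i$} if it contains points $y,y'$ with $\pi(y)=\varepsilon_i$ and $\pi(y')=0$. This has probability at least $1/2$.
Fix $\pi$ for which at least half of the combinations of a large class and an index are good. Let $J$ be the set of indices for which at least a quarter of the large classes are good. Then $|J|\ge(s-2)/3\ge s/5$.
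Let $p_j$, $j\in J$, be polynomials of degree at most $a-1$. For $i\in J$ and $y,y'$ as above, the functional $\sum_{j\in J}\pi_jp_j$ takes the value $p_i(y)$ on $v(y)+v(y')\in W$. Each $i\in J$ provides at least $2^t$ distinct points $y$, and the $p_j$ can be chosen independently. Theorem \ref{ks} gives $b\ge|J|\beta$, which proves the claim.

Now take $s:=\lfloor5b/\beta\rfloor+1$. By the claim, fewer than $2^{t+2}$ classes have size at least $2^s$. The class of $y$ lies in $W+\sn y$, so by Lemma \ref{few} it has fewer than $2^t$ points. Therefore
$$N\le(2^s-2)M+2^{3t+2}.$$
If $s=1$, then $\lambda^2N\le2^{4t+2-k}\le1/2$, and the sum in the statement is at most $2$.
If $s\ge2$, then $s\le10b/\beta$ and $\lambda^2N\le2^sK$. The sum is then at most $2^{sK}e^K\le2^{2sK}\le2^{20tb}$.
\end{proof}

\begin{example}
Fix a non-zero $\delta\in\F^k$, and let $W$ be spanned by the vectors $v(y)+v(y+\delta)$, $y\in\F^k$. Then $\dim W=\binom{k-1}{\le a-1}$, and every point is congruent to another one. So for fixed $a$ all points can be paired at a cost of $O(\beta)$ dimensions. This is why our method cannot take $K$ beyond the order $t\beta$.
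\end{example}

If the matrix code had uniform projections onto all sets of at most $K$ rows, and each $\varphi_y$ had mean zero, then every term of the following sum would vanish.

\begin{theorem}[approximate dual distance]\label{approx}
We have $\displaystyle\sum_{1\le|S|\le K}\lambda^{|S|}\,|\mu(S)|\le\frac12$.
\end{theorem}

\begin{proof}
Fix for every $S$ a decomposition as in Lemma \ref{dec}, and consider the sets with given parameters $(d,u,b,\ell)$. There are at most $M^b$ choices for $B$, and $B$ determines $W$. There are at most $N^\nu/\nu!$ choices for a collection of $\nu$ pairs, with $N$ as in Lemma \ref{pairs}. The span of $B$ and the pairs has dimension at most $K$, so by Lemma \ref{few} there are at most $2^{t\ell}$ choices for the further points.
As $|S|=b+2\nu+\ell$ and $\lambda\le2^{t/2}M^{-1/2}$, the sum of $\lambda^{|S|}$ over these sets is at most
$$(\lambda M)^b\,(\lambda2^t)^\ell\,2^{20tb}\ \le\ M^{(b-\ell)/2}\,2^{t(b/2+3\ell/2+20b)}\ \le\ M^{(d-u)/2}\,2^{44tw}.$$
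Here we used Lemma \ref{pairs} and Property \ref{d3} of Lemma \ref{dec}. By Theorem \ref{short}, these sets contribute at most
$$M^{-w/2}\,2^{49tw}=2^{-tw}$$
to the sum in the statement. We have $w\ge1$, and at most $(w+1)\cdot2w\cdot(2w+1)\le12w^3$ quadruples $(d,u,b,\ell)$ occur for each $w$. Finally, $\sum_{w\ge1}12w^3\,2^{-tw}\le1/2$.
\end{proof}

\section{The covering radius bound}\label{sec5}

In this section we show that Theorem \ref{approx} is incompatible with a small correlation in (\ref{small}). We consider the following functions of the random map $L$:
$$Y_y:=\varphi_y(Lv(y)),\qquad X:=\sum_yY_y,\qquad \sigma:=\frac1M\sum_yY_y^2.$$
We first check that $\sigma$ is very rarely large or small.

\begin{lemma}\label{variance}
We have $\E_L\,\sigma^K\le2^K$ and $\E_L\,e^{-K\sigma/9}\le e^{-K/36}$.
\end{lemma}

\begin{proof}
Let $g:\F^k\times\F^n\to\R$ be non-negative. Choose $y_1,\dots,y_K\in\F^k$ uniformly, independently of each other and of $L$. Condition on $y_1,\dots,y_{i-1}$ and on the values of $L$ at these points. By Lemma \ref{few}, the point $y_i$ lies in their span with probability at most $2^{t-k}$. If it does not, then $Lv(y_i)$ is uniform. Hence
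$$\E_L\big(\E_y\,g(y,Lv(y))\big)^K=\E\prod_{i=1}^Kg(y_i,Lv(y_i))\le\big(\E_{y,\xi}\,g(y,\xi)+2^{t-k}\max g\big)^K.$$
For $g(y,\xi)=\varphi_y(\xi)^2$ this gives $\E_L\sigma^K\le(1+2^{3t-k})^K\le2^K$.

Now take $g(y,\xi)=\exp(-\varphi_y(\xi)^2/9)$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, regularity gives $\E g\le1-\frac19+\frac9{162}=\frac{17}{18}$. So the right-hand side is at most $(35/36)^K\le e^{-K/36}$. By convexity, $\E_y\,g(y,Lv(y))\ge e^{-\sigma/9}$.
\end{proof}

\begin{proposition}\label{large}
There is a map $L$ with $|X|>\sqrt{KM}/240$.
\end{proposition}

\begin{proof}
Suppose not. Then $\lambda|X|\le K/2400$ for all $L$. Define
$$\Pi(\zeta):=\prod_y(1+\zeta Y_y)=\sum_{j\ge0}\Pi_j\zeta^j,\qquad T:=\sum_{j=0}^K\Pi_j\lambda^j.$$
We have $\E_L\Pi_j=\sum_{|S|=j}\mu(S)$. Theorem \ref{approx} therefore gives
\begin{equation}\label{half}
\E_L\,T\ge1/2.
\end{equation}

Next we estimate the full product. We have $|\lambda Y_y|\le2^{3t/2-k/2}\le1/4$, and $\ln(1+x)\le x-x^2/3$ for $|x|\le1/4$. As $\lambda^2M=K/100$, it follows that $0<\Pi(\lambda)\le\exp(K/2400-K\sigma/300)$. By Jensen's inequality and Lemma \ref{variance},
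\begin{equation}\label{prod}
\E_L\,\Pi(\lambda)\le e^{K/2400}\big(\E_L\,e^{-K\sigma/9}\big)^{3/100}\le e^{-K/2400}.
\end{equation}

It remains to compare $T$ with $\Pi(\lambda)$. For complex $x$ we have $|1+x|\le\exp(\mathrm{Re}\,x+|x|^2/2)$. So for any $\tau>0$, Cauchy's estimate on the circle $|\zeta|=\tau\lambda$ gives
\begin{equation}\label{cauchy}
|\Pi_j|\lambda^j\le\tau^{-j}\exp\Big(\frac{\tau K}{2400}+\frac{\tau^2K\sigma}{200}\Big).
\end{equation}
If $\sigma\le16$, take $\tau=2$ and sum over $j>K$. We obtain $|T-\Pi(\lambda)|\le2^{-K}e^{K/3}\le(3/4)^K$.
If $\sigma>16$, take $\tau=\sigma^{-1/2}$ and sum over $j\le K$. We obtain
$$|T|\le(K+1)e^{K/100}\sigma^{K/2}\le(K+1)e^{K/100}(\sigma/4)^K.$$
Thus in both cases
$$T\le\Pi(\lambda)+(3/4)^K+(K+1)e^{K/100}(\sigma/4)^K.$$
Take expectations, and use (\ref{prod}) and Lemma \ref{variance}. Since $K\ge2400$, we find
$$\E_L\,T\le e^{-K/2400}+(K+2)(3/4)^K<1/2.$$
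This contradicts (\ref{half}).
\end{proof}

We are ready to prove the main result. Its statement does not depend on Notation \ref{par}.

\begin{theorem}[covering radius bound]\label{main}
There is an absolute constant $c>0$ such that, for all $1\le r\le m$,
$$\rho(r,m)\le2^{m-1}-\Big(\frac{cm}r\Big)^{(r-1)/2}\,2^{m/2-1}.$$
\end{theorem}

\begin{proof}
Put $c:=\min\{1/m_0,\ 1/(1600\cdot115200\,C_0)\}$. If $r=1$ or $r\ge cm$, the bound follows from $\gamma(r,m)\ge1$.
Otherwise $m\ge m_0$, $t\ge m/(1600C_0)$ and $2\le r\le t/2$, so Notation \ref{par} applies.

Let $f:\F^m\to\{\pm1\}$. Either $\gamma_r(f)\ge\sqrt K$, or Propositions \ref{split} and \ref{large} give $\gamma_r(f)>\sqrt K/240$. Since $K\ge\frac12\binom ta\ge\frac12(t/a)^a$, we conclude that
$$\gamma(r,m)^2\ge\frac{(t/a)^a}{115200}\ge\Big(\frac t{115200\,r}\Big)^{r-1}\ge\Big(\frac{cm}r\Big)^{r-1}.\qedhere$$
\end{proof}

\begin{remark}
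Theorem \ref{inverse} is needed only for $r=2$. It was used solely to obtain $\U f<2^{-2k}$ in Proposition \ref{split}.
For $r\ge3$ we may multiply $f$ by $(-1)^p$ with $p\in\RM(3,m)$, which does not change $\gamma_r(f)$. The third derivative of a random such $p$ along three linearly independent directions is a uniform bit. Hence $\E_p\U{(-1)^pf}^8\le7\cdot2^{-m}$. As $k\le m/32$, some $p$ gives $\U{(-1)^pf}<2^{-2k}$.
\end{remark}

\section{Covering radius for fixed and growing order}\label{sec6}

We finish by comparing Theorem \ref{main} with the upper bound of Lemma \ref{easy}. For fixed order we obtain the following improvement of (\ref{old}).

\begin{corollary}\label{fixed}
For every $r\ge2$ there are constants $c_r,C_r>0$ such that, for all $m\ge r$,
$$c_r\,m^{(r-1)/2}\,2^{m/2}\ \le\ 2^{m-1}-\rho(r,m)\ \le\ C_r\,m^{r/2}\,2^{m/2}.$$
In particular $\gamma(r,m)\to\infty$ as $m\to\infty$. Thus $r=1$ is the only positive order for which $\gamma(r,m)$ is bounded.
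\end{corollary}

For instance, every Boolean function in $m$ variables agrees with some quadratic polynomial on at least $2^{m-1}+c_2\sqrt m\,2^{m/2}$ points.
When the order grows, the two bounds match on a logarithmic scale.

\begin{corollary}
If $r\to\infty$ and $r/m\to0$, then
$$\log\frac{2^{m-1}-\rho(r,m)}{2^{m/2}}=(1+o(1))\,\frac r2\,\log\frac mr.$$
\end{corollary}

\begin{proof}
Theorem \ref{main} and Lemma \ref{easy} give $\frac{r-1}2\log\frac{cm}r\le\log\gamma(r,m)\le\frac r2\log\frac{em}r+\log2$.
\end{proof}

\begin{remark}
Corollary \ref{fixed} does not give the exact order of $2^{m-1}-\rho(r,m)$. For $r=1$ the smaller exponent $(r-1)/2$ is the correct one, because bent functions beat the sphere-covering argument by a factor of order $\sqrt m$. We do not know whether a similar gain is possible for any $r\ge2$.
Also, the constant $c$ is very small, so Theorem \ref{main} does not improve the known bounds at lengths of practical interest.
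\end{remark}

\end{document}
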